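# Energy of system-size excitations in the three-dimensional gauge glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the cost of system-size excitations of the gauge glass at fixed periodic boundary conditions. In dimension $d\ge3$, with probability tending to one, a sample has any prescribed number of nearly orthogonal states within $O(L^{(d-2)/2}\ln L)$ of the ground-state energy. In three dimensions this gives $\theta'\le 1/2$, where spin waves give only $\theta'\le1$. The same bound holds for the free-energy cost at every temperature. The result covers complex Gaussian couplings, and unit couplings with an arbitrarily small fraction of weakened bonds. For these models we also show that, in the ordered phase, the variance of the squared overlap is at least of order $L^{-(d-2)}$. For exactly unit couplings we prove that system-size excitations of finite energy occur with at least power-law probability.

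## I. Introduction

How cheaply a finite fraction of the spins in a spin glass can be rearranged is a long-standing question. The gauge glass is a natural place to ask it for vector spins, since simulations find a finite-temperature transition in three dimensions [2].

The competing theories give different answers. In the droplet picture [3], an excitation of size $L$ costs $L^\theta$ with $\theta>0$, and its surface has dimension $d_s<d$. Replica symmetry breaking [4] predicts a finite cost and $d_s=d$. Krzakala and Martin, and Palassini and Young [5], proposed a finite cost together with $d_s<d$. Their scenario distinguishes the domain-wall exponent $\theta$ from an exponent $\theta'$ for excitations at fixed boundary conditions.

Katzgraber and Young [1] simulated the three-dimensional gauge glass for $L\le8$. Their data were consistent with $\theta'\approx0$ and $d-d_s\approx0.25$, and they later found $\theta=0.27\pm0.01$ [6]. They cautioned that the extrapolation to large $L$ is uncertain. Indeed, recent Ising simulations up to $L=18$ favor a different value of $d_s$ from the one found at small sizes [7].

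Rigorous work has concentrated on Ising spins. Chatterjee [8] proved that there are macroscopic droplets whose energy per boundary bond is $O(L^{-1/2}\sqrt{\ln L})$. Newman and Stein [9] study restrictions on space-filling excitations in infinite volume. For the gauge glass, the best bound known to us is the elementary one: multiplying the ground state by $e^{\pm2\pi i x_1/L}$ produces an orthogonal state at cost $O(L^{d-2})$.

In this paper we halve that exponent, with no scaling hypothesis:

$$\theta'\le (d-2)/2 .$$

This value has been proposed heuristically as a limit on the domain-wall exponent of vortex glasses [10]. Our bound concerns excitations of one sample with its boundary conditions unchanged.

The proof has two steps. First, a winding-number argument shows that in every sample some inserted flux loop forces macroscopically different states to cross. Second, inserting the loop changes the relevant free energies by only about $L^{(d-2)/2}$, so these states were already close in energy. Flux insertion [11] and degeneracies forced by Berry phases [12] are familiar tools for quantum systems. We apply them to the classical spin correlation matrix, whose spectrum was used to study spin glasses in Ref. [13].

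Section II defines the model and the constrained free energies. Section III develops the flux-insertion method. Section IV states and proves the results, and Sec. V describes what remains open.

## II. Model and Observables

We take a periodic lattice of $N=L^d$ sites, $d\ge3$, with spins $S_x=e^{i\phi_x}$ and bonds $e=(i,j)$ oriented along the positive axes. The Hamiltonian is

$$H_z=-\sum_e J_e\cos(\phi_i-\phi_j-A_e)=-\sum_e \mathrm{Re}\,(\bar z_e\sigma_e),$$

where $z_e=J_ee^{iA_e}$ and $\sigma_e=S_i\bar S_j$. The $A_e$ are independent and uniform on $[0,2\pi)$. We write $\langle\cdot\rangle$ for thermal averages, $[\cdot]$ for disorder averages, and $\beta=1/T$. Constants $C$ depend only on $d$.

We consider two choices of amplitudes.

* **Fixed amplitudes:** $J_e=1$, as in Ref. [1].
* **Soft amplitudes:** $z_e=\Phi(g_e)$, where the $g_e$ are independent standard Gaussians in the complex plane. Here $\Phi(g)=J(|g|)\,g/|g|$ is $C^2$, $J\ge0$ is nondecreasing, and for some $\kappa\ge1$
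$$\|D\Phi\|\le\kappa,\qquad \|D^2\Phi(g)\|\le\kappa(1+|g|)^{-2}.$$

The choice $\Phi(g)=g$ gives complex Gaussian couplings. Alternatively, fix a smooth $\Phi_1$ of this form with $J(r)=1$ for $r\ge1$, and put $\Phi(g)=\Phi_1(g/\sqrt\epsilon)$ with $\epsilon\le1$. Each bond then has $J_e=1$ with probability at least $1-\epsilon$, and $\kappa=O(1/\epsilon)$.

The overlap is $q(S,S')=N^{-1}\sum_x\bar S_xS'_x$, and $P(|q|)$ is the distribution of its modulus for two replicas. For a probability measure $\mu$ on configurations, let

$$\mathcal F(\mu;z)=\int H_z\,d\mu+T\int\ln\frac{d\mu}{d\phi}\,d\mu ,$$

where $d\phi$ is the uniform probability measure and the last term is omitted at $T=0$. This functional is convex in $\mu$. Its infimum $F(z)$ is the free energy, or the ground-state energy at $T=0$.

Suppose that $\mathcal F(\mu;z)\le F(z)+E$ and that a closed set $B$ has $\mu(B)\ge1/b$. Then

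$$\min_B H_z\le F+bE\quad(T=0),\qquad \langle 1_B\rangle\ge 2^{-b}e^{-bE/T}\quad(T>0).\tag{1}$$

The first bound is Markov's inequality. For the second, $(\mathcal F-F)/T$ is the relative entropy of $\mu$ with respect to the Gibbs measure, which is at least $\mu(B)\ln(1/\langle1_B\rangle)-\ln2$.

The correlation matrix $\rho(\mu)_{xy}=N^{-1}\int S_x\bar S_y\,d\mu$ is positive semidefinite, has trace one, and has entries of modulus at most $1/N$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. For every configuration $S^0$,

$$\int|q(S^0,S)|^2\,d\mu(S)\le\lambda_1 .\tag{2}$$

The sums $K_j=\lambda_1+\dots+\lambda_j$ are convex in $\mu$.

Fix $n\le N$ and a vector $c=(c_0,\dots,c_n)$ with $c_0=0$, $c_n=1$ and $c_j\ge j/n$. Call $\mu$ *$c$-admissible* if $K_j\le c_j$ for all $j\le n$. These measures form a convex set containing the uniform measure. Define

$$F_c(z)=\inf\{\mathcal F(\mu;z):\mu\text{ is $c$-admissible}\}.$$

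It satisfies

$$|F_c(z)-F_c(z')|\le\sum_e|z_e-z'_e| .\tag{3}$$

Finally, write $z^a_e=z_ee^{ia_e}$ and $(\nabla\chi)_e=\chi_i-\chi_j$. Let $\mu^\chi$ be the image of $\mu$ under $\phi\to\phi+\chi$. Then $\mathcal F(\mu^\chi;z^{\nabla\chi})=\mathcal F(\mu;z)$, and $\rho(\mu^\chi)=U\rho(\mu)U^\dagger$ with $U=\mathrm{diag}(e^{i\chi_x})$. Hence $F_c$ is gauge invariant.

## III. Flux Insertion

### A. A forced level crossing

List the sites $x_1,\dots,x_N$ lexicographically. List the bonds $e_1,\dots,e_{dN}$ by direction, and then lexicographically by first endpoint. With $r(y)=\min\{1,\max\{0,y\}\}$, put

$$u_s(x_j)=r(s-j+1),\qquad w_t(e_l)=r(t-l+1).$$

For $p=(\alpha,s,t)$ in the box $Q=[0,1]\times[0,N]\times[0,dN]$, define

$$a(p)_e=2\pi\alpha\,w_t(e)(\nabla u_s)_e,\qquad z(p)=z^{a(p)}.$$

This inserts flux $2\pi\alpha$ along a loop on the boundary of the region $u_s=1$. Increasing $t$ sweeps the loop across that boundary, and increasing $s$ grows the region.

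On the faces $\alpha=0$, $s=0$, $s=N$ and $t=0$, we have $z(p)=z$. On the face $t=dN$, which we call the *lid*, $z(p)$ is the gauge transform of $z$ by

$$\chi_p=2\pi\alpha u_s .$$

On the face $\alpha=1$, the couplings $z(p)$, $z$ and $z^{\nabla\chi_p}$ agree outside a set of at most $2d+1$ bonds. This is because $u_s$ and $w_t$ each have at most one noninteger value.

**Lemma 1.** *Let $1\le k<n$. Obtain $c'$ from $c$ by replacing $c_k$ with any*

$$c'_k\ge\tfrac12(c_{k-1}+c_{k+1})+4N^{-1/2}.$$

*For every $z$ and every $T\ge0$, there is $p\in Q$ such that*

$$F_{c'}(z(p))\le F_c(z(p))+C_0,\qquad C_0=(8d+4)\max_eJ_e+1 .$$

*Proof.* **Step 1: a continuous family of states.** Choose a $c$-admissible $\mu_0$ with $\mathcal F(\mu_0;z)<F_c(z)+1$. With $\tau=t/dN$, put

$$\tilde\mu_p=(1-\tau)\mu_0+\tau\mu_0^{\chi_p}.$$

This measure is $c$-admissible. By convexity, $\mathcal F(\tilde\mu_p;z(p))$ is at most the continuous function

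$$h(p)=(1-\tau)\mathcal F(\mu_0;z(p))+\tau\mathcal F(\mu_0^{\chi_p};z(p)).$$

On every face except $\alpha=1$, we have $h(p)=\mathcal F(\mu_0;z)$ and $F_c(z(p))=F_c(z)$. On $\alpha=1$, each of these equalities holds up to an error $(4d+2)\max J_e$. Thus $h(p)<F_c(z(p))+C_0$ on a neighborhood of $\partial Q$.

Each interior point has a neighborhood, disjoint from $\partial Q$, on which one fixed $c$-admissible measure satisfies $\mathcal F<F_c+C_0$. Take a finite subcover and mix all these measures with a partition of unity. This gives $c$-admissible measures $\mu_p$ with

$$\mathcal F(\mu_p;z(p))<F_c(z(p))+C_0\quad\text{for all }p\in Q.\tag{4}$$

The matrix $\rho_p=\rho(\mu_p)$ is continuous in $p$ and equals $\rho(\tilde\mu_p)$ on $\partial Q$.

**Step 2: the $k$th gap must nearly close.** Suppose that $\lambda_k-\lambda_{k+1}>8N^{-1/2}$ for every $\rho_p$. The span of the top $k$ eigenvectors then varies continuously. Since $Q$ is contractible, this span has a continuous orthonormal frame $V_p$, an $N\times k$ matrix. Let $V_0$ be the frame at the origin, where $\rho_p=\rho_0=\rho(\mu_0)$, and put

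$$f(p)=\det(V_0^\dagger V_p).$$

We claim that $f\neq0$ on the five faces other than the lid. On four of them $\rho_p=\rho_0$. On $\alpha=1$, the matrix $U_p=\mathrm{diag}(e^{i\chi_p})$ differs from the identity at one site at most. Each row of $\rho_0$ has norm at most $N^{-1/2}$, so $\|\rho_p-\rho_0\|\le4N^{-1/2}$.

If $f(p)=0$, some unit vector $v$ in the range of $V_p$ is orthogonal to the range of $V_0$. Weyl's inequality then gives

$$\lambda_k(\rho_0)-4N^{-1/2}\le v^\dagger\rho_pv\le\lambda_{k+1}(\rho_0)+4N^{-1/2},$$

contrary to the assumed gap. This proves the claim. The five faces form a disk bounded by the rim of the lid, so $f$ has winding number zero around the rim.

On the lid, $\rho_p=U_p\rho_0U_p^\dagger$. Hence $V_p=U_pV_0R_p$ with $R_p$ unitary and continuous. Since $\det R_p$ has no zero on the lid, it does not wind around the rim. Therefore $\det(V_0^\dagger U_pV_0)$ does not wind either.

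We can compute this last determinant on the rim. It equals $1$ on the sides $\alpha=0$ and $s=0$, and $e^{2\pi ik\alpha}$ on the side $s=N$. On the side $\alpha=1$ it equals

$$1+(e^{i\chi_p(x)}-1)(V_0V_0^\dagger)_{xx},$$

where $x$ is the exceptional site. Because $\rho_0\ge\lambda_kV_0V_0^\dagger$, we have $(V_0V_0^\dagger)_{xx}\le1/(N\lambda_k)<1/2$. The real part is therefore positive along this side. The total winding number is $\pm k\ne0$, a contradiction.

**Step 3.** At some $p$, then, $\lambda_k-\lambda_{k+1}\le8N^{-1/2}$. There

$$K_k=\tfrac12(K_{k-1}+K_{k+1})+\tfrac12(\lambda_k-\lambda_{k+1})\le c'_k .$$

So $\mu_p$ is $c'$-admissible, and Eq. (4) completes the proof. ∎

### B. Fluctuations under flux insertion

Let $G$ be the set of $p\in Q$ with integer $s,t$ and with $\alpha\in L^{1-d}\mathbb Z$.

**Lemma 2.** *The points of $G$ give at most $CL^{3d-2}$ distinct shifts $a(p)$. Every $p\in Q$ has a $p'\in G$ with $\sum_e|a(p)_e-a(p')_e|\le C$. For $p\in G$,*

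$$\min_\chi\|a(p)-\nabla\chi\|_2^2\le CL^{d-2}\ln L .\tag{5}$$

*Proof.* A *sheet* is the indicator of the bonds in one direction $\nu$ whose first endpoints lie in a box of thickness one in that direction. A lexicographic initial segment is a disjoint union of at most $d$ boxes. For integer $s,t$, it follows that $\nabla u_s$ is a signed sum of at most $2d^2$ sheets, and $w_t\nabla u_s$ of at most $2d^3$.

In particular, $\nabla u_s$ is supported on at most $2d^2L^{d-1}$ bonds, which gives the count. Rounding $s$ and $t$ affects at most $2d+1$ bonds. Rounding $\alpha$ then changes each bond in the support by at most $2\pi L^{1-d}$. This gives the second statement.

It suffices to prove Eq. (5) for one sheet $b$, with transverse intervals $I_\gamma$, $\gamma\ne\nu$. Put $\hat k_\gamma=2|\sin(k_\gamma/2)|$ and $\hat k_\perp^2=\sum_{\gamma\neq\nu}\hat k_\gamma^2$. Fourier transformation gives

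$$\min_\chi\|b-\nabla\chi\|_2^2=\frac{(\sum_eb_e)^2}{N}+\frac1N\sum_{k\ne0}\frac{\hat k_\perp^2}{\hat k_\nu^2+\hat k_\perp^2}\prod_{\gamma\ne\nu}\Big|\sum_{x\in I_\gamma}e^{ik_\gamma x}\Big|^2 .$$

The first term is at most $L^{d-2}$. Averaging the fraction in the second term over $k_\nu$ gives at most $C\hat k_\perp\le C\sum_{\gamma\ne\nu}\hat k_\gamma$. In the direction that carries the factor $\hat k_\gamma$, the average over $k_\gamma$ is at most $L^{-1}\sum_{k_\gamma\ne0}4/\hat k_\gamma\le C\ln L$. Each of the other $d-2$ directions contributes at most $L$, by Parseval's identity. ∎

The next lemma turns the squared norm in Eq. (5) into a variance. It combines a Gaussian change of variables with the interpolation argument of Maurey and Pisier [14].

**Lemma 3.** *For soft amplitudes, any fixed $a$ and $c$, and any $E>0$,*

$$\mathrm{Prob}\big(|F_c(z^a)-F_c(z)|>E\big)\le2\exp\Big(-\frac{E^2}{8\kappa^2\|a\|_2^2}\Big).$$

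*Proof.* Put $\ell(r)=r-\ln(1+r)$ and

$$f(g)=-F_c(\Phi(g))+\kappa\sum_e\ell(|g_e|).$$

The Hessian of $\ell(|g|)$ has eigenvalues $(1+|g|)^{-2}$ and $(1+|g|)^{-1}$. Also, $-F_c(\Phi(g))$ is a supremum of functions $\sum_e\mathrm{Re}(\overline{\Phi(g_e)}\,m_e)+\text{const}$ with $|m_e|\le1$. Hence $f$ is convex, and it is $2\kappa$-Lipschitz in each $g_e$. The added term does not depend on the phases, so it suffices to bound $f(g^a)-f(g)$. By mollifying, we may assume that $f$ is smooth.

Let $M$ be the real antisymmetric matrix defined by $(Mg)_e=ia_eg_e$. Put $X(g)=Mg\cdot\nabla f(g)$. For real $\eta$, consider the map

$$\Psi(g)=g+\eta M\nabla f(g).$$

This map is injective. If $\Psi(g)=\Psi(g')$, antisymmetry gives $(g-g')\cdot(\nabla f(g)-\nabla f(g'))=0$. Convexity then forces $\nabla f(g)=\nabla f(g')$, and so $g=g'$.

Its Jacobian is at least one. Indeed, with $\mathsf H\ge0$ the Hessian of $f$,

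$$\det(1+\eta M\mathsf H)=\det(1+\eta \mathsf H^{1/2}M\mathsf H^{1/2})\ge1,$$

because $\mathsf H^{1/2}M\mathsf H^{1/2}$ is real and antisymmetric.

Now $|\Psi(g)|^2=|g|^2-2\eta X+\eta^2|M\nabla f|^2$, and the image of $\Psi$ has Gaussian measure at most one. Changing variables gives

$$\big[e^{\eta X-\eta^2|M\nabla f|^2/2}\big]\le1,\qquad\text{hence}\qquad[e^{\eta X}]\le e^{2\eta^2\kappa^2\|a\|_2^2}.$$

Finally, $f(g^a)-f(g)=\int_0^1X(g^{va})\,dv$, and each $g^{va}$ has the law of $g$. By Jensen's inequality, this difference obeys the same exponential bound. Chernoff's inequality finishes the proof. ∎

## IV. Results

### A. Cost of nearly orthogonal states

**Theorem 1.** *Take soft amplitudes, $T\ge0$, an integer $m\ge1$ and $0<\delta<1$. Put $n=\lceil4m/\delta^2\rceil$, assume $N\ge64n^4$, and set*

$$W=C\kappa\,n^3\ln n\;L^{(d-2)/2}\ln L .$$

*For a suitable $C$, the following holds with probability at least $1-1/N$.*

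*(a) If $T=0$, then given any ground state there are $m$ configurations, each within $W$ of the ground-state energy, whose overlaps with it and with each other all have modulus at most $\delta$.*

*(b) If $T>0$, the sample's distribution $P(|q|)$ has weight at least $\frac14e^{-W/T}$ on $[0,\delta]$.*

*Proof.* We tighten the constraints one at a time. For $0<y\le n$, put

$$c_j(y)=\frac jn+y\,\frac{j(n-j)}{n^2}.$$

At $y=n$ we have $c_j\ge1$ for all $j\ge1$, so $F_c=F$.

Each $c_k(y)$ exceeds the mean of its two neighbors by $y/n^2$. Suppose $y\ge1$ and let $y'=(1-2/n^2)y$. Then

$$c_k(y)-c_k(y')\le\frac{y}{2n^2},\qquad 4N^{-1/2}\le\frac{y}{2n^2}.$$

Lemma 1 therefore allows us to replace $c_k(y)$ by $c_k(y')$ for $k=1,\dots,n-1$ in turn. Lowering a neighbor first only weakens its hypothesis. Repeat until $y\le1$. This takes at most $n^3\ln n$ replacements and ends with $c_1\le2/n$.

The sequence of constraint vectors is deterministic and has at most $N$ members. For each of them and each $p\in G$, apply Lemma 3 in the gauge that attains the minimum in Eq. (5). There are at most $CN^4$ distinct events, so a union bound costs a factor $C\sqrt{\ln L}$ in the threshold. Also, $\max J_e\le C\kappa\sqrt{\ln L}$ with probability at least $1-1/(2N)$.

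Equation (3) and Lemma 2 extend the estimate from $G$ to $Q$. Thus, with probability at least $1-1/N$, every $c$ in the sequence satisfies

$$\sup_{p\in Q}|F_c(z(p))-F_c(z)|\le\Delta,\qquad \Delta=C\kappa L^{(d-2)/2}\ln L,$$

and $C_0\le\Delta$.

For a replacement $c\to c'$, take the point $p$ supplied by Lemma 1. Then

$$F_{c'}(z)\le F_{c'}(z(p))+\Delta\le F_c(z(p))+2\Delta\le F_c(z)+3\Delta .$$

Summing over the replacements gives a measure $\mu$ with $\lambda_1\le2/n$ and $\mathcal F(\mu;z)\le F(z)+W/2$.

Given up to $m$ reference configurations, let $B$ be the set where $|q|\le\delta$ for all of them. By Eq. (2),

$$\mu(B)\ge1-\frac{2m}{n\delta^2}\ge\frac12 .$$

At $T=0$, apply Eq. (1) $m$ times, using the ground state and the configurations already found as references. This proves (a). At $T>0$, use the first replica as the reference and apply Eq. (1) to the second. This proves (b). ∎

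In three dimensions the cost is $O(L^{1/2}\ln L)$ for fixed $m$ and $\delta$, compared with $O(L)$ for spin waves. Since $\kappa=O(1/\epsilon)$, the improvement persists even if the fraction of weakened bonds vanishes as $L^{-\gamma}$ with $\gamma<1/2$.

### B. Excitations of finite energy

Lemma 1 holds sample by sample, so it also applies to the exact Hamiltonian of Ref. [1].

**Theorem 2.** *Take $J_e=1$ and $N\ge6400$. With probability at least $L^{-(3d-2)}/C$, the following holds.*

*(a) If $T=0$, some configuration within $C$ of the ground-state energy has $|q|^2\le2/3$ with the ground state.*

*(b) If $T>0$, the sample's $P(|q|)$ has weight at least $e^{-C(1+1/T)}$ on $|q|^2\le2/3$.*

*Proof.* Use Lemma 1 with $n=2$, $k=1$, $c_1=1$ and $c_1'=0.55$. By Eq. (3) and Lemma 2, every sample has a $p\in G$ at which $F_{c'}(z(p))-F(z(p))\le C$.

There are at most $CL^{3d-2}$ distinct shifts, and each preserves the law of $z$. Hence $F_{c'}(z)-F(z)\le C$ with the stated probability. By Eq. (2), a $c'$-admissible measure gives mass more than $1/6$ to $\{|q|^2\le2/3\}$, for any reference configuration. Now apply Eq. (1). ∎

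Part (b) is informative at low temperature, where the main peak of $P(|q|)$ lies above $\sqrt{2/3}$. The exponent is presumably far from optimal. It does show that the averaged tail decays at most as a power of $L$, whereas spin waves guarantee only a weight exponentially small in $L^{d-2}$.

### C. Width of the overlap distribution

A much better exponent holds for the variance. The argument is an inequality of Bogoliubov type [15], applied in the sector that replica field theory calls the replicon [16].

**Theorem 3.** *Take soft amplitudes and $T>0$. Put $q_2=[\langle|q|^2\rangle]$ and assume $Nq_2\ge2^{d+1}$. Then*

$$\big[\langle|q|^4\rangle-\langle|q|^2\rangle^2\big]\ge\frac{T^2\,(q_2/2)^{2+2/d}}{192\,d^2\kappa^2\,L^{d-2}} .$$

*Proof.* Regard complex numbers as plane vectors, with $u\wedge v=\mathrm{Im}(\bar uv)$ and $u\cdot v=\mathrm{Re}(\bar uv)$. Let $\Gamma(U,V)$ be the $2\times2$ thermal covariance matrix of two complex observables, and put $\delta U=U-\langle U\rangle$. For replicas 1 and 2,

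$$\langle(\delta U^1\!\wedge\delta U^2)(\delta V^1\!\wedge\delta V^2)\rangle=2\det\Gamma(U,V).$$

Replacing the wedges by dot products gives instead the squared Frobenius norm of $\Gamma(U,V)$, which is at least $2|\det\Gamma(U,V)|$.

Write $\partial_e=\partial/\partial A_e$ and $\omega_e=\det D\Phi(g_e)$, so that $0\le\omega_e\le\kappa^2$. Gaussian integration by parts in $g_e$ gives, for real $f$ and $h$,

$$[f\,\partial_eh]=[\omega_e\,\nabla_{z_e}f\wedge\nabla_{z_e}h].\tag{6}$$

It follows that, for a complex function $U$ of the spins,

$$[\langle U\rangle\wedge\partial_e\langle U\rangle]=2\beta^2[\omega_e\det\Gamma(U,\sigma_e)].\tag{7}$$

Both identities hold with all other bonds fixed.

Fix a function $\chi$ on the sites, and put $a=\nabla\chi$ and $Y_{xy}=S_x\bar S_y$. With $Z$ the partition function, gauge covariance gives

$$\sum_ea_e\partial_e\langle Y_{xy}\rangle=i(\chi_x-\chi_y)\langle Y_{xy}\rangle,\qquad\sum_ea_e\partial_e\ln Z=0 .\tag{8}$$

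Define

$$\mathcal A=N^{-2}\sum_{x,y}\mathrm{sgn}(\chi_x-\chi_y)\,\delta Y^1_{xy}\wedge\delta Y^2_{xy},\qquad\mathcal B=\sum_ea_e\omega_e\,\delta\sigma_e^1\wedge\delta\sigma_e^2 .$$

Equations (7) and (8) give the sum rule

$$\beta^2[\langle\mathcal{AB}\rangle]=\mathcal M,\qquad \mathcal M=N^{-2}\sum_{x,y}|\chi_x-\chi_y|\,[|\langle Y_{xy}\rangle|^2].\tag{9}$$

We next bound the second moments of $\mathcal B$ and $\mathcal A$. For $e\ne e'$, apply Eq. (6) in $e$ and then Eq. (7) in $e'$:

$$[\partial_e\ln Z\;\partial_{e'}\ln Z]=-2\beta^4[\omega_e\omega_{e'}\det\Gamma(\sigma_e,\sigma_{e'})].$$

The second identity in Eq. (8) now reduces the double sum for $\mathcal B^2$ to its diagonal:

$$\beta^2[\langle\mathcal B^2\rangle]=\sum_ea_e^2\,\big[(T\partial_e\ln Z)^2+2\beta^2\omega_e^2\det\Gamma(\sigma_e,\sigma_e)\big].$$

The first term in the average is at most $[J_e^2]\le2\kappa^2$. For the second, $\beta^2\det\Gamma(\sigma_e,\sigma_e)$ is the Jacobian of $z_e\mapsto\langle\sigma_e\rangle$. This map is injective, because $\ln Z$ is strictly convex in $z_e$, and its image lies in the unit disk. The Gaussian density is at most $1/2\pi$, and one factor $\omega_e$ changes variables from $g_e$ to $z_e$. So the second term is at most $\kappa^2$, and

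$$\beta^2[\langle\mathcal B^2\rangle]\le3\kappa^2\|a\|_2^2 .$$

The determinant inequality above gives

$$\langle\mathcal A^2\rangle\le\Big\langle\Big(N^{-2}\sum_{x,y}\delta Y^1_{xy}\cdot\delta Y^2_{xy}\Big)^2\Big\rangle\le\langle|q|^4\rangle-\langle|q|^2\rangle^2 .$$

The last step holds because the inner sum is the component of $|q|^2=N^{-2}\sum Y^1_{xy}\cdot Y^2_{xy}$ orthogonal to all functions of a single replica. Applying the Cauchy–Schwarz inequality to Eq. (9), the averaged variance is at least $T^2\mathcal M^2/(3\kappa^2\|a\|_2^2)$.

Finally, let $\chi_x$ be $1/L$ times the periodic distance from the coordinate $x_\nu$ to a point $v\in[0,L)$. Then $\|a\|_2^2\le L^{d-2}$. Averaged over $\nu$ and $v$, the quantity $|\chi_x-\chi_y|$ is at least $|x-y|/(2dL)$, where $|x-y|$ is the lattice distance.

Put $R=(q_2/2)^{1/d}L/4$. Since $(2R+1)^d\le Nq_2/2$, pairs with $|x-y|\le R$ contribute at most half of $q_2=N^{-2}\sum[|\langle Y_{xy}\rangle|^2]$. Some choice of $\nu$ and $v$ therefore gives $\mathcal M\ge(q_2/2)^{1+1/d}/(8d)$, and the theorem follows. ∎

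Whenever the three-dimensional model has spin-glass order, the variance of $|q|^2$ is thus at least of order $1/L$. Equivalently, the connected susceptibility, $N$ times this variance, grows at least as $L^2$.

## V. Conclusions

The cost of system-size excitations in the gauge glass, previously estimated from small samples, can be bounded for all large sizes. At fixed boundary conditions, arbitrarily many nearly orthogonal states lie within $O(L^{(d-2)/2}\ln L)$ of the ground state. In three dimensions this gives $\theta'\le1/2$ for the energy exponent, and excludes a spin-glass phase as rigid as a spin-wave description would suggest.

These results do not decide between $\theta'=0$, as proposed in Ref. [1], and the droplet value $\theta'=\theta\approx0.27$. They give no bound on $d_s$. Theorems 1 and 3 also require some variation in the bond amplitudes, although the affected fraction of bonds can be arbitrarily small. Extending Theorem 1 to $J_e=1$ requires only an analogue of Lemma 3 for couplings on the unit circle, which we have not proved.
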